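\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[english]{babel}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\vc}[1]{\mathbf{#1}}

\begin{document}
\title{Exact artificial permeability of random media of non-magnetic spheres and the absence of lossless negative bands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\parbox{\textwidth}{\small We derive the effective magnetic permeability of a three-dimensional random medium of small, separated, non-magnetic spheres at arbitrary filling fraction, correlations and skin depth, with all multipoles retained. The same tensor governs the scattering by almost every realization and the quadratic spatial dispersion in the Dyson equation. For conductors it is diamagnetic at every density and contains no Lorentz--Lorenz factor from the electric dipoles. For lossless spheres of high permittivity, in any ensemble that admits vacancies, its absorption spectrum is exactly the closure of the dipole-active resonances of finite clusters. Outside this spectrum the permeability is positive definite. Hence the lossless negative bands of a perfect crystal survive no concentration of random vacancies, and a hard-sphere fluid has no such band at any density.}

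\section{Introduction}

A composite of non-magnetic particles can act on a long electromagnetic wave as a magnetic medium, because the wave drives closed currents inside the particles. Eddy currents in conductors produce diamagnetism. Displacement currents in dielectrics of high permittivity produce Mie resonances, next to which Lewin's mixing rule \cite{LEW} predicts a negative permeability without loss. For periodic arrays this picture is a theorem. Bouchitt\'e, Bourel and Felbacq \cite{BBF} homogenized the three-dimensional Maxwell equations and obtained a permeability with discrete real poles, each followed by a band with a negative eigenvalue.

Less is known for disordered media. Barabanenkov, Barabanenkov and Nikitov \cite{BBN} extracted the permeability from the spatial dispersion of the Dyson mass operator. For independent perfectly reflecting spheres with filling fraction $\phi$, treated as electric and magnetic dipoles, their result is
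\begin{equation}\label{OLD}
\frac1\mu-1=\frac{3\phi/2}{(1-\phi)^2},
\end{equation}
and they read the denominator as an enhancement of diamagnetism by the displacement current. Bouchitt\'e, Bourel and Manca \cite{BBM} treated random parallel rods rigorously and left the three-dimensional problem open. For rods the permeability does not depend on the positions, so identical rods keep their negative bands under positional disorder. In the random high-contrast elliptic systems of \cite{CCV,CCSV} the microscopic resonances are likewise those of individual inclusions. Spheres, in contrast, interact through their magnetic fields. The broadening of resonances by such interactions has been studied for dilute dielectric suspensions \cite{FJ}, by numerical and approximate methods for impedance networks \cite{JL}, and approximately for lattices with missing magnetic resonators \cite{GOR}.

Our aim is to replace Eq.(\ref{OLD}) by a formula that is exact in the long-wave limit, and to decide with it whether a disordered medium can have a lossless negative band. The key step is an exact rewriting of the particle currents as a magnetization. It leads to a spectral formula of the type introduced by Bergman and by Golden and Papanicolaou \cite{BER,GP}. It also lets us homogenize the three-dimensional random problem with the test fields of Murat and Tartar \cite{JKO}.

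The spectrum of a random operator is known to be generated by its admissible configurations \cite{KS}. The permeability, however, sees only the spectral measure of a uniform field, in which most of the spectrum may have no weight, as happens in a crystal. We show that vacancies give weight to every dipole-active cluster resonance. The classical shape resonances of ellipsoids then fix the sign of the permeability.

Sections 2--6 give the permeability and its diamagnetic properties. Sections 7--9 treat the resonant case.

\section{Particle magnetization in stochastic Maxwell's equations}

Let $Y$ be a statistically homogeneous and ergodic random set of points of positive density, with mutual distances at least $2+\delta$ for some $\delta>0$. The particles are the spheres of radius $a$ centred at the points of $aY$, and $\theta$ is the indicator of their union. The filling fraction $\phi$ does not depend on $a$. The field of a smooth, compactly supported source $\vc J$ obeys
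\begin{equation}\label{MAX}
\rot\vc E=i\kappa\vc B,\qquad \rot\vc B=-i\kappa\hat\varepsilon\vc E+\vc J,\qquad \kappa=\omega/c>0,
\end{equation}
where $\hat\varepsilon=\varepsilon_0$ in the host and $\hat\varepsilon=\hat\varepsilon_1$ in the particles. We let $a\to0$ at a fixed value of
\[
z=\kappa^2a^2\hat\varepsilon_1 .
\]
For a conductor with skin depth $d_s$ one has $z=2ia^2/d_s^2$. For a lossless dielectric $z$ is positive and proportional to $\omega^2$, and is approached from $\im z>0$. Below, norms of fields are $L^2$ norms and the dot product is bilinear.

Let $W$ be the space of fields $\vc w$ in the unit ball with $\vc w,\rot\vc w\in L^2$, $\dv\vc w=0$ and zero tangential trace. On $W$ the quantity $\|\rot\vc w\|$ is an equivalent norm, and $W$ is compactly embedded in $L^2$ \cite{MONK}. Define $N\vc f\in W$ by
\begin{equation}\label{N}
\int\rot N\vc f\cdot\rot\vc w=\int\vc f\cdot\vc w\qquad\text{for all }\vc w\in W .
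\end{equation}
The operator $N$ is real, self-adjoint, non-negative and compact. Put $z_*=1/\|N\|$.

If $\vc f=\rot\vc u$, then $\rot N\vc f-\vc u$ is orthogonal to $\rot W$. It is therefore orthogonal to the curl of every test field, because a test field differs from an element of $W$ by a gradient. Consequently
\begin{equation}\label{NG}
\rot N\rot\vc u=\vc u+\text{a gradient}.
\end{equation}
In particular $N$ is injective on solenoidal fields. For a constant real vector $\vc e$, the fields $\rot N\vc e$ and $\frac12\vc e\times\vc y$ are both solenoidal and tangent to the sphere, so by Eq.(\ref{NG}) they coincide. Thus
\begin{equation}\label{TEN}
\int\vc e\cdot N\vc e=\frac14\int|\vc e\times\vc y|^2=\frac{4\pi}{3}\,\frac{|\vc e|^2}{10}.
\end{equation}

For a set $X$ of centres, let $N_X$ act as $N$ in each unit ball and as zero elsewhere. Let $N_X^a$ be the same operator in the variable $\vc r=a\vc y$. We introduce
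\begin{equation}\label{H}
\vc H=\vc B-zN_Y^a\vc B .
\end{equation}
The last term has zero tangential trace, so its curl has no surface part. By Eq.(\ref{NG}) this curl equals $-i\kappa\hat\varepsilon_1\vc E$ plus a gradient in each particle. Eqs.(\ref{MAX}) therefore take the exact form
\begin{equation}\label{MAXH}
\rot\vc E=i\kappa\vc B,\qquad \rot\vc H=-i\kappa\vc D+\vc J,
\end{equation}
where $\vc D=\varepsilon_0\vc E$ in the host and $\vc D=\nabla\psi$ in each particle.

The large parameter $\hat\varepsilon_1$ does not enter the size of $\vc D$. Indeed, choose $\psi$ with zero mean in one particle. Extend it to a function that vanishes outside the concentric ball of radius $a(1+\delta/2)$, increasing $\|\nabla\psi\|$ by a factor that depends only on $\delta$. The solenoidal field $-i\kappa\vc D+\vc J$ is orthogonal to the gradient of this function, whence
\begin{equation}\label{DB}
\|\vc D\|_{\rm particle}\le C\,(\|\vc E\|+\|\vc J\|)_{\rm enlarged\ ball}.
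\end{equation}
The enlarged balls are disjoint, and $C$ is independent of $a$.

\section{Spectral formula for the effective permeability}

Let $\mathcal H$ be the Hilbert space of statistically homogeneous vector fields determined by $Y$, with squared norm $\av{|\vc f|^2}$. Ensemble averages equal volume averages, so $N_Y$ is self-adjoint on $\mathcal H$ and $0\le N_Y\le\|N\|$. Let $\Gamma$ be the orthogonal projector onto the solenoidal fields, constants included. Then $1-\Gamma$ projects onto the irrotational fields with zero mean \cite{JKO}. Set
\begin{equation}\label{CELL}
K=\Gamma N_Y\Gamma,\qquad \vc b=(1-zK)^{-1}\vc e,\qquad \vc h=\vc b-zN_Y\vc b .
\end{equation}
The field $\vc b=\vc e+z\Gamma N_Y\vc b$ is solenoidal, and $\vc h=\vc e-z(1-\Gamma)N_Y\vc b$ is irrotational with mean $\vc e$. We define $\mu$ by $\av{\vc b}=\mu\vc e$. The spectral theorem and Eq.(\ref{TEN}) give
\begin{equation}\label{MU}
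\mu(z)=\int_{[0,\|N\|]}\frac{d\nu(s)}{1-zs},\qquad
\int d\nu=I,\qquad \int s\,d\nu=\frac{\phi}{10}\,I .
\end{equation}
Here $\nu$ is the spectral measure of $K$ on the constant fields. Its values are real, symmetric, non-negative $3\times3$ matrices. By the last identity, $\im\mu/\im z$ is positive definite for non-real $z$.

We call
\[
S=\{1/s:\ s\in\operatorname{supp}\nu,\ s>0\}\subset[z_*,\infty)
\]
the absorption spectrum. By Stieltjes inversion it is the support of the measure $\im\mu(t+i0)\,dt$. Both $\mu$ and the $\mathcal H$-valued function $\vc b$ are holomorphic in the connected domain $\mathcal D=\mathbb C\setminus S$. At real points of $\mathcal D$ the tensor $\mu$ is real and $d\mu/dz$ is positive definite.

The electric problem is the usual one for uncharged perfect conductors:
\begin{equation}\label{EPS}
\vc e\cdot\varepsilon_*\vc e=\min\left\{\av{|\vc v|^2}:\ \rot\vc v=0,\ \av{\vc v}=\vc e,\ \vc v=0\text{ in the spheres}\right\}.
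\end{equation}
Admissible fields exist because $\delta>0$. The minimizer $\vc v$ is solenoidal in the host and has no net flux through any sphere. By solving a Neumann problem in each sphere we continue it from the host to a solenoidal field $\vc d\in\mathcal H$. If $\vc v'$ is the minimizer with mean $\vc e'$, then $\av{\vc d}\cdot\vc e'=\av{\vc d\cdot\vc v'}=\av{\vc v\cdot\vc v'}$. Hence $\av{\vc d}=\varepsilon_*\vc e$.

\section{Homogenization in a single realization}

Write $\vc b^a(\vc r)=\vc b(\vc r/a)$, and similarly for $\vc h,\vc v,\vc d$. Fix $z\in\mathcal D$. By the ergodic theorem, for almost every $Y$ these fields converge weakly in $L^2_{loc}$ to their means. We use the div--curl lemma \cite{JKO}: if two sequences converge weakly in $L^2_{loc}$, and the divergence of one and the curl of the other are bounded in $L^2_{loc}$, then their product converges as a distribution to the product of the limits.

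Suppose that $\vc B_a,\vc H_a$ converge weakly to $\vc B,\vc H$ in an open set $U$, with $\dv\vc B_a=0$ and $\rot\vc H_a$ bounded. Suppose also that Eq.(\ref{H}) holds on each compact part of $U$ for small $a$. There
\[
\vc B_a\cdot\vc h^a-\vc H_a\cdot\vc b^a=z\,(N_Y^a\vc B_a\cdot\vc b^a-\vc B_a\cdot N_Y^a\vc b^a).
\]
The right side is bounded in $L^1_{loc}$, vanishes in the host, and has zero integral over each particle by the symmetry of $N$. Its integral against a smooth test function is thus $O(a)$. The left side tends to $\vc B\cdot\vc e-\vc H\cdot\mu\vc e$. Therefore
\begin{equation}\label{BMH}
\vc B=\mu(z)\vc H\quad\text{in }U .
\end{equation}
The exceptional set of realizations depends neither on $U$ nor on the sequence.

For solutions of Eqs.(\ref{MAXH}) we have in the same way
\[
\vc D_a\cdot\vc v^a-\varepsilon_0\vc E_a\cdot\vc d^a=-\varepsilon_0\theta\,\vc E_a\cdot\vc d^a .
\]
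If the fields are bounded and $\|\theta\vc E_a\|\to0$, their weak limits satisfy
\begin{equation}\label{DEE}
\vc D=\varepsilon_0\varepsilon_*\vc E\quad\text{in }U .
\end{equation}

Now keep only the particles with centres in a bounded smooth domain $V$ with connected exterior. Take $\varepsilon_0>0$, $\im z>0$ and $\vc J=0$. Let a fixed wave be incident on the sample, with the radiation condition on the scattered field. Choose a ball $Q\supset\overline V$ and a smooth cutoff $\zeta\ge0$, supported in $Q$ and equal to one near $\overline V$.

Assume first that $\vc E_a,\vc B_a$ are bounded in $L^2(Q)$. Multiplying the second of Eqs.(\ref{MAX}) by $\zeta\overline{\vc E}_a$ and integrating by parts gives $\|\theta\vc E_a\|\le Ca$. Eqs.(\ref{H}) and (\ref{DB}) bound $\vc H_a$ and $\vc D_a$, so a subsequence converges weakly. Outside $\overline V$, interior regularity and the Stratton--Chu representation make the convergence locally uniform and preserve the radiation condition.

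By Eqs.(\ref{MAXH}), (\ref{BMH}) and (\ref{DEE}), the limit solves the scattering problem for the homogeneous body $V$. That problem has at most one solution. Indeed, without an incident wave the Poynting theorem and $\im\mu>0$ give $\vc H=0$ in $V$, and then the whole field vanishes \cite{BBF}.

Boundedness follows by contradiction, as in \cite{BBF}. If the norms in $Q$ tend to infinity along a sequence, we normalize them to one. The limit then has no incident wave and is zero. The div--curl lemma gives
\begin{align*}
\int\zeta\,\overline{\vc B}_a\cdot\vc H_a&=\int\zeta|\vc B_a|^2-z\int\overline{\vc B}_a\cdot N^a\vc B_a\to0,\\
\int\zeta\,\overline{\vc E}_a\cdot\vc D_a&=\varepsilon_0\int\zeta|\vc E_a|^2+O(a)\to0,
\end{align*}
where $N^a$ refers to the retained particles. The two integrals on the right of the first line are real and $\im z\ne0$, so each tends to zero. Thus the fields tend to zero strongly near $\overline V$ and uniformly in the rest of $Q$. This contradicts the normalization.

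We conclude that \emph{for $\im z>0$ and almost every realization, $\vc E_a$ and $\vc B_a$ converge to the fields for a homogeneous body $V$ with permittivity $\varepsilon_0\varepsilon_*$ and permeability (\ref{MU}). The convergence is weak in $L^2_{loc}$ and locally uniform outside $\overline V$.}

\section{Dyson equation and spatial dispersion}

Let the particles fill all space. Take $\im z>0$, and give the host an arbitrarily small absorption $\im\varepsilon_0>0$. The averaged Green operator $\av{(\rot\rot-\kappa^2\hat\varepsilon)^{-1}}$ is a Fourier multiplier $G_a(\vc k)$. The Dyson equation defines the nonlocal permittivity by
\[
G_a(\vc k)^{-1}=-[\vc k]^2-\kappa^2\varepsilon_{eff}(\vc k),\qquad [\vc k]\vc u=\vc k\times\vc u .
\]

The numbers $1,-\varepsilon_0,-z$ lie in an open half-plane bounded by a line through zero. Hence the Lax--Milgram lemma gives, uniformly in $Y$ and in small $a$,
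\begin{equation}\label{LM}
\|\vc E\|+\|\vc B\|+a^{-1}\|\theta\vc E\|\le C\|\vc J\| .
\end{equation}
So Eqs.(\ref{BMH}) and (\ref{DEE}) apply in all space. By dominated convergence we may average over $Y$, and
\begin{equation}\label{GL}
G_a(\vc k)\to\left(-[\vc k]\mu^{-1}[\vc k]-\kappa^2\varepsilon_0\varepsilon_*\right)^{-1}
\end{equation}
in the sense of distributions. The matrix in brackets is invertible, because its imaginary part is negative definite.

The Lax--Milgram estimate persists when $\rot$ is replaced by $\rot+i[\boldsymbol\xi]$, with $\boldsymbol\xi$ in a small complex ball independent of $a$. The averaged inverse is then bounded and holomorphic in $\boldsymbol\xi$, and for real $\boldsymbol\xi$ it is the multiplier $G_a(\vc k+\boldsymbol\xi)$. The Cauchy inequalities bound every derivative of $G_a$ uniformly in $a$. Therefore the limit (\ref{GL}) holds with all derivatives on bounded sets of $\vc k$, where $G_a$ is invertible for small $a$. In the same sense
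\begin{equation}\label{EEFF}
\varepsilon_{eff}(\vc k)\to\varepsilon_0\varepsilon_*+\kappa^{-2}[\vc k](\mu^{-1}-I)[\vc k].
\end{equation}
For an isotropic ensemble, with transverse and longitudinal components $\varepsilon^t_{eff}$ and $\varepsilon^\ell_{eff}$, this gives
\begin{equation}\label{LL}
\lim_{a\to0}\,\lim_{k\to0}\ \kappa^2\,\frac{\varepsilon^t_{eff}(k)-\varepsilon^\ell_{eff}(k)}{k^2}=1-\frac1{\mu(z)} .
\end{equation}
Thus \emph{the permeability defined through spatial dispersion \cite{LL,BBN} tends to (\ref{MU}), for every host permittivity with $\im\varepsilon_0>0$.}

\section{Diamagnetism at arbitrary density}

For a conductor $z=it$ with $t>0$, and Eq.(\ref{MU}) reads
\[
\operatorname{Re}\mu=\int\frac{d\nu(s)}{1+t^2s^2},\qquad \im\mu=\int\frac{ts\,d\nu(s)}{1+t^2s^2}.
\]
Hence \emph{every ensemble is diamagnetic at every skin depth}, and $\operatorname{Re}\mu$ decreases strictly from $I$ to $\mu_\infty=\nu(\{0\})$.

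The limit $\mu_\infty$ describes perfect reflection. Since $N$ is injective on solenoidal fields, a solenoidal field lies in the kernel of $K$ exactly when it vanishes in the spheres. So
\[
\vc e\cdot\mu_\infty\vc e=\max\left\{2\vc e\cdot\av{\vc b}-\av{|\vc b|^2}:\ \dv\vc b=0,\ \vc b=0\text{ in the spheres}\right\}.
\]
This is the Thomson principle for the conductivity of a unit conductor with insulating spheres, and the classical results for that problem carry over. For an isotropic ensemble,
\begin{equation}\label{BND}
\frac{3\phi/2}{1-\phi}\le\frac1{\mu_\infty}-1\le\frac{3\phi/2}{1-g},\qquad g=(1+\delta/2)^{-3}.
\end{equation}
The left inequality is the Hashin--Shtrikman bound \cite{HS}. The right one comes from a security-sphere trial field \cite{KRM}. It is a multiple of the field equal to $(1-g)^{-1}\nabla[\vc e\cdot\vc y\,(1+\frac12|\vc y|^{-3})]$ in each shell $1<|\vc y|<1+\delta/2$, and to $\vc e$ outside the enlarged balls.

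Eq.(\ref{OLD}) expands as $\mu=1-\frac32\phi-\frac34\phi^2+\dots$. Jeffrey's solution \cite{JEF} of the insulating-sphere problem, for a well-mixed suspension with no imposed gap, is $1-\frac32\phi+0.588\,\phi^2+\dots$. The first-order terms agree, while the second-order terms have opposite signs. Eq.(\ref{OLD}) also violates (\ref{BND}) for ensembles with $g<2\phi-\phi^2$. The enhancement by electric dipoles has no counterpart in the exact theory, since the problem (\ref{CELL}) is decoupled from the problem (\ref{EPS}).

\section{Ensembles with vacancies}

We say that the ensemble \emph{admits vacancies} if, for every set $\Omega$ of configurations of probability one, almost every $Y$ remains in $\Omega$ after the removal of any finite number of points. This property is known as deletion tolerance \cite{HOL}.

It holds if the particles of any ensemble, for example a randomly shifted lattice, are removed independently with a probability $0<p<1$. The reason is that a prescribed finite set of particles is removed with positive probability. It also holds for an ergodic Gibbs state of hard spheres with exclusion distance $2+\delta$. There the conditional density in a bounded region is positive on all allowed configurations, and removals keep a configuration allowed. From now on we assume that the ensemble admits vacancies.

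Let $b_Y(z)$ and $h_Y(z)$ be the matrix fields whose columns are the solutions (\ref{CELL}) for the three basis vectors. There is a set $\Omega$ of probability one on which the following statements hold.

(a) The field $b_Y(z)$ is holomorphic in $\mathcal D$ with values in $L^2_{loc}$. It satisfies $\dv b_Y=0$, $\rot h_Y=0$ and $\|b_Y\|_{|\vc y|<R}\le CR^{3/2}$ for $R\ge1$. Here and below, $C$ may depend on the configuration, but it is independent of $R$ and uniform on compact subsets of the domain of $z$. To prove this, cover $\mathcal D$ by countably many discs, each of a radius $\rho$ such that the Taylor coefficients at its centre satisfy $\sum\|c_n\|_{\mathcal H}\rho^n<\infty$. Then apply the ergodic theorem to the square of the majorant $\sum|c_n|\rho^n$.

(b) The Taylor coefficients at $z=0$ satisfy $b_{Y,0}=I$ and
\begin{equation}\label{REC}
b_{Y,n+1}=\lim_{j\to\infty}\Gamma_{\tau_j}N_Yb_{Y,n}\ \text{ in }L^2_{loc},\qquad \Gamma_\tau=1+\nabla(\tau-\Delta)^{-1}\dv,
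\end{equation}
for one non-random sequence $\tau_j\to0$. Indeed, the symbol of $\Gamma_\tau$ is $I-\vc q\otimes\vc q/(\tau+q^2)$. By the spectral theorem for translations, $\Gamma_\tau\to\Gamma$ strongly in $\mathcal H$. A diagonal subsequence gives almost sure convergence for all $n$.

(c) The conclusion (\ref{BMH}) is valid for all rational $z$ with $|z|<z_*/2$. We call these values \emph{small}.

On $L^2(\mathbb R^3)$ the operators $\Gamma_\tau$ converge strongly to the projector $\Gamma_0$ onto solenoidal fields. For any set $X$ of centres put $K_X=\Gamma_0N_X\Gamma_0$. This operator is self-adjoint, so
\begin{equation}\label{RES}
\|(1-zK_X)^{-1}\|\le|z|/|\im z| .
\end{equation}
For small $z$ the same norm is at most $2$.

Let $Y,Y'\in\Omega$ differ in finitely many points, and put $u_n=b_{Y',n}-b_{Y,n}$. We have $u_0=0$. If $u_n\in L^2(\mathbb R^3)$, then subtracting the two relations (\ref{REC}) gives
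\[
u_{n+1}=\Gamma_0\left[N_{Y'}u_n+(N_{Y'}-N_Y)b_{Y,n}\right]\in L^2(\mathbb R^3).
\]
The Taylor coefficients of the right side of
\begin{equation}\label{DIF}
b_{Y'}-b_Y=z\,(1-zK_{Y'})^{-1}\Gamma_0(N_{Y'}-N_Y)\,b_Y
\end{equation}
obey the same recursion. So Eq.(\ref{DIF}) holds near zero, and by analytic continuation for all $z\notin[z_*,\infty)$.

From now on we fix a configuration $Y$ that remains in $\Omega$ after all finite removals. A finite cluster $X\subset Y$, placed alone in a uniform field, has the response
\begin{equation}\label{CL}
b_X=I+z\,(1-zK_X)^{-1}\Gamma_0N_XI,\qquad h_X=b_X-zN_Xb_X .
\end{equation}
Since $K_X$ is compact, $b_X$ is meromorphic. Its poles are the numbers $1/s$ for which $K_X\vc u=s\vc u$ has a solution with non-zero total moment $\int N_X\vc u$. These are the \emph{dipole-active resonances} of the cluster. We denote by $S_*\subset[z_*,\infty)$ the closure of the set of these resonances over all finite $X\subset Y$.

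\section{Fields in a cavity and in an ellipsoid}

We need an elementary fact. If functions $f_R$ are holomorphic in a domain and $|f_R|\le C|\im z|^{-2}$ on its compact subsets, then they are locally bounded, also near the real axis. Indeed, on a circle with real diameter $[\alpha,\beta]$ one has $|z-\alpha||z-\beta|=(\beta-\alpha)|\im z|$, and the maximum principle applies to $(z-\alpha)^2(z-\beta)^2f_R$. By Montel's theorem a subsequence converges to a function holomorphic in the whole domain. We call such a family normal.

Let $Y_R$ be $Y$ without the centres in the ball $|\vc y|<R$. By (a) and Eqs.(\ref{RES}), (\ref{DIF}),
\begin{equation}\label{CAVB}
\|b_{Y_R}-b_Y\|_{\mathbb R^3}+\|h_{Y_R}-h_Y\|_{\mathbb R^3}\le CR^{3/2}/|\im z| .
\end{equation}
For $|\vc y|<R-1$ the field $b_{Y_R}$ is both solenoidal and irrotational, hence harmonic. For large $R$ it follows that
\begin{equation}\label{HARM}
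|b_{Y_R}|+R\,|\nabla b_{Y_R}|\le C/|\im z|\qquad\text{for }|\vc y|<R/2 .
\end{equation}
Its value at the centre is holomorphic in $\mathcal D$, because $Y_R\in\Omega$. These values form a normal family. Along a sequence $R\to\infty$ they converge to a matrix $F(z)$, holomorphic in $\mathcal D$, with $F(0)=I$.

For small $z$ the bound (\ref{CAVB}) holds without the factor $1/|\im z|$. Rescale with $a=1/R$ and take weak limits $B,H$. They satisfy $\dv B=0$, $\rot H=0$ and $H-I\in L^2(\mathbb R^3)$. Moreover $B=H$ in the unit ball, and $B=\mu H$ outside it by Eq.(\ref{BMH}). This is the problem of a spherical cavity in a medium with real positive definite $\mu$. Its unique solution is uniform in the cavity \cite{MIL}, and the interior value obeys
\begin{equation}\label{CAV}
\left[I+T(I-\mu)\right]F=I,\qquad T=\frac1{4\pi}\int_{|\vc n|=1}\frac{\vc n\otimes\vc n}{\vc n\cdot\mu\vc n}\,d\vc n .
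\end{equation}
For scalar $\mu$ this is the familiar $F=3\mu/(2\mu+1)$.

Next we return a fixed finite cluster $X\subset Y$ to the cavity. The configuration $Y_R\cup X$ also belongs to $\Omega$, and Eq.(\ref{DIF}) gives
\[
b_{Y_R\cup X}=b_{Y_R}+z\,(1-zK_{Y_R\cup X})^{-1}\Gamma_0N_Xb_{Y_R}.
\]
Let $z$ be non-real. By Eq.(\ref{HARM}), $b_{Y_R}\to F$ uniformly on bounded sets. Also $K_{Y_R\cup X}\to K_X$ strongly, and hence the resolvents converge strongly. Thus $b_{Y_R\cup X}\to b_XF$ in $L^2_{loc}$.

The integrals of $b_{Y_R\cup X}$ against a test function are holomorphic in $\mathcal D$. By Eqs.(\ref{RES}) and (\ref{HARM}) they form a normal family. So $b_XF$ has no pole in $\mathcal D$, and $b_X$ has none at the points where $F$ is invertible. These points form an open set that does not depend on $X$. Therefore
\begin{equation}\label{DP}
\mathcal D'=\{z\in\mathcal D:\ \det F(z)\ne0\}\quad\text{does not meet }S_* .
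\end{equation}

Finally, let $\mathcal E$ be any ellipsoid, with depolarization tensor $L$. Take the cluster $X=Y\cap R\mathcal E$ and average $h_X$ over $R\mathcal E$. The average is holomorphic outside $S_*$, and Eqs.(\ref{RES}), (\ref{CL}) bound it by $C/|\im z|$. Along a sequence $R\to\infty$ it converges to a matrix $P(z)$, holomorphic in $\mathbb C\setminus S_*$.

For small $z$ we rescale as before. The limit now has $B=\mu H$ in $\mathcal E$ and $B=H$ outside. The classical formula for the uniform field inside an ellipsoid \cite{LL} gives
\begin{equation}\label{ELL}
\left[I+L(\mu(z)-I)\right]P(z)=I .
\end{equation}
By analytic continuation this holds throughout the connected set $\mathbb C\setminus(S\cup S_*)$, which contains $\mathcal D'$.

\section{Sign of the permeability and absorption spectrum}

Suppose that $\mu(z)\vc u=m\vc u$ with $m<0$ at a real point $z\in\mathcal D'$. The axial depolarization factor of a spheroid takes every value between $0$ and $1$. We may thus choose a spheroid with axis $\vc u$ and $L\vc u=\vc u/(1-m)$. Then $[I+L(\mu-I)]\vc u=0$, which contradicts Eq.(\ref{ELL}).

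So $\mu\ge0$ at the real points of $\mathcal D'$. The zeros of $\det F$ are isolated, and by continuity $\mu\ge0$ at all real points of $\mathcal D$. These points form an open set on which $d\mu/dz$ is positive definite. Hence $\mu$ is positive definite there.

It follows that $\vc n\cdot\mu\vc n$ vanishes nowhere in $\mathcal D$, since at non-real points its imaginary part is non-zero. So $T$ is holomorphic in $\mathcal D$, and Eq.(\ref{CAV}) extends to all of $\mathcal D$. This makes $F$ invertible everywhere, and (\ref{DP}) gives $S_*\subset S$.

Conversely, Eq.(\ref{ELL}) for a ball gives $\mu=3P^{-1}-2I$. Thus $\mu$ continues meromorphically to $\mathbb C\setminus S_*$. A point of $S\setminus S_*$ would then correspond to an isolated atom of $\nu$. Just above this point Eq.(\ref{MU}) would give $\mu$ a negative eigenvalue, which has been excluded.

We have arrived at the main result. \emph{If the ensemble admits vacancies, then almost surely}
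\begin{equation}\label{MAIN}
S=S_*,\qquad\text{and}\qquad \mu(z)\ \text{is positive definite for every real } z\notin S .
\end{equation}
\emph{In particular, $\mu$ has no isolated pole, and there is no frequency interval on which it is lossless and has a negative eigenvalue.}

For a lattice with vacancy probability $0<p<1$, every finite subset of the lattice occurs in $Y$ up to translation. Hence \emph{$S$ does not depend on $p$}. The derivation of Eq.(\ref{ELL}) did not use vacancies, so it applies to the perfect crystal, with the same set $S_*$. The choice of spheroid made above then shows that \emph{every negative band of the perfect crystal lies entirely in the absorption spectrum of the crystal with vacancies}. The perfect crystal does have such bands \cite{BBF}, so the assumption on vacancies cannot be dropped.

In a hard-sphere Gibbs state, every finite cluster with distances at least $2+\delta$ is approximated arbitrarily well by translates of subsets of $Y$. For non-real $z$ the field (\ref{CL}) depends continuously on the centres, and by Eq.(\ref{RES}) the approximating fields form a normal family outside $S$. So the dipole-active resonances of every allowed cluster lie in $S$. Hence \emph{at a fixed exclusion distance the absorption spectrum of the fluid does not depend on its density.}

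Disorder need not close the windows between different Mie resonances. The non-zero eigenvalues of $K_X$ are those of $N_X^{1/2}\Gamma_0N_X^{1/2}$, whose diagonal blocks describe single spheres. Let $\vc m_i$ be supported in the $i$-th sphere, and let $\tilde{\vc m}_i$ be its running average over balls of radius $\delta/2$. The kernel of $\Gamma_0$ is harmonic away from the origin, so this averaging does not change the interaction of different spheres. The averaged fields have disjoint supports, and $0\le\Gamma_0\le1$. Therefore
\[
\Big|\sum_{i\ne j}\int\overline{\vc m}_i\cdot\Gamma_0\vc m_j\Big|\le\sum_i\|\tilde{\vc m}_i\|^2\le(2/\delta)^3\sum_i\|\vc m_i\|^2 .
\]
By (\ref{MAIN}), the support of $\nu$ lies within $(2/\delta)^3\|N\|$ of the single-sphere spectrum, which accumulates only at zero. For large $\delta$, transparent windows thus remain between the low Mie resonances, and in all of them the permeability is positive.

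\section{Conclusion}

Eq.(\ref{MU}) is the exact long-wave permeability of any ergodic ensemble of identical separated non-magnetic spheres. It describes both a single sample and the spatial dispersion of the coherent field. For conductors it gives diamagnetism at all densities and skin depths, with no enhancement by the electric dipoles. For lossless resonant spheres with vacancies, Eq.(\ref{MAIN}) identifies the absorption spectrum and excludes lossless negative bands. The physical reason is that such a medium contains isolated ellipsoidal pieces of itself, and at negative permeability some of them resonate.

These results refer to the limit $a\to0$, taken before the material loss or the skin depth is sent to zero. They locate the absorption but do not bound its strength from below. A negative real part of $\mu$ accompanied by small losses therefore remains possible.

\begin{thebibliography}{99}
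\bibitem{LEW} L. Lewin, J. Inst. Electr. Eng., Part III, {\bf 94}, 65 (1947).
\bibitem{BBF} G. Bouchitt\'e, C. Bourel, D. Felbacq, Arch. Ration. Mech. Anal. {\bf 225}, 1233 (2017); arXiv:1512.02463.
\bibitem{BBN} Yu.N. Barabanenkov, M.Yu. Barabanenkov, S.A. Nikitov, \emph{Artificial magnetism in theory of wave multiple scattering by random discrete non-magnetic conducting media}, arXiv preprint (September 2010).
\bibitem{BBM} G. Bouchitt\'e, C. Bourel, L. Manca, ESAIM Control Optim. Calc. Var. {\bf 21}, 217 (2015); arXiv:1305.7129.
\bibitem{CCV} M. Cherdantsev, K. Cherednichenko, I. Vel\v{c}i\'c, arXiv:2110.00395.
\bibitem{CCSV} M. Capoferri, M. Cherdantsev, M. Savasta, I. Vel\v{c}i\'c, arXiv:2612.18598.
\bibitem{FJ} B.U. Felderhof, R.B. Jones, Phys. Rev. B {\bf 39}, 5669 (1989).
\bibitem{JL} Th. Jonckheere, J.M. Luck, J. Phys. A {\bf 31}, 3687 (1998); arXiv:cond-mat/9803209.
\bibitem{GOR} M.V. Gorkunov, S.A. Gredeskul, I.V. Shadrivov, Yu.S. Kivshar, Phys. Rev. E {\bf 73}, 056605 (2006); arXiv:cond-mat/0510297.
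\bibitem{BER} D.J. Bergman, Phys. Rep. {\bf 43}, 377 (1978).
\bibitem{GP} K. Golden, G. Papanicolaou, Commun. Math. Phys. {\bf 90}, 473 (1983).
\bibitem{JKO} V.V. Jikov, S.M. Kozlov, O.A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals} (Springer, 1994), Chs. 1 and 7.
\bibitem{KS} H. Kunz, B. Souillard, Commun. Math. Phys. {\bf 78}, 201 (1980); W. Kirsch, F. Martinelli, ibid. {\bf 85}, 329 (1982).
\bibitem{MONK} P. Monk, \emph{Finite Element Methods for Maxwell's Equations} (Oxford University Press, 2003), Ch. 3.
\bibitem{LL} L.D. Landau, E.M. Lifshitz, L.P. Pitaevskii, \emph{Electrodynamics of Continuous Media}, 2nd ed. (Pergamon, 1984).
\bibitem{HS} Z. Hashin, S. Shtrikman, J. Appl. Phys. {\bf 33}, 3125 (1962).
\bibitem{KRM} J.B. Keller, L.A. Rubenfeld, J.E. Molyneux, J. Fluid Mech. {\bf 30}, 97 (1967).
\bibitem{JEF} D.J. Jeffrey, Proc. R. Soc. Lond. A {\bf 335}, 355 (1973).
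\bibitem{HOL} A.E. Holroyd, T. Soo, Electron. J. Probab. {\bf 18}, no. 74 (2013).
\bibitem{MIL} G.W. Milton, \emph{The Theory of Composites} (Cambridge University Press, 2002); J.R. Willis, J. Mech. Phys. Solids {\bf 25}, 185 (1977).
\end{thebibliography}

\end{document}
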